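\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainlemma}{Main Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\Guess}{\mathit{Guess}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Set Cover in the Random-Order Model:\\ The Dependence on the Number of Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online set cover, elements arrive one by one and must be covered at once by irrevocably buying some of $m$ given
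sets. For unit costs and adversarial order, the optimal randomized competitive ratio as a function of $m$ is
$\widetilde\Theta(\sqrt m)$~\cite{K,DN}. For random order, and inputs in which no two elements lie in exactly the
same sets, Doron-Arad and Naor~\cite{DN} proved a lower bound of $\Omega(m^{1/3})$. The best upper bound for such
inputs has remained $\widetilde O(\sqrt m)$.

We close this polynomial gap. We give an $O(m^{1/3}\log m)$-competitive algorithm, and we raise the lower bound to
$\Omega(m^{1/3}\log^{2/3}m)$. We also determine the effect of costs. If they lie in $[1,\rho]$ with
$\rho\le m^{1/2-\eps}$, the optimal ratio is between $\Omega_\eps((\rho m)^{1/3}\log^{2/3}m)$ and
$O((\rho m)^{1/3}\log m)$. For arbitrary costs it is $m^{1/2-o(1)}$. Random order therefore yields a polynomial
improvement for unit costs, and none for general costs. All bounds are information-theoretic; our algorithm needs
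time exponential in $m$.
\end{abstract}

\section{Introduction}
We consider the online version of a classical covering problem. There are $m$ sets, each with a positive cost.
A sequence of $n$ elements is presented, and each element reveals the sets that contain it. An online algorithm must
make sure, before it sees the next element, that one of these sets has been bought. Purchases are final. The goal
is to minimize the total cost, which is compared to the cost $\OPT$ of a cheapest cover of all presented elements.

In the random-order model an adversary chooses the elements, but they arrive as a uniformly random permutation;
see~\cite{GS} for a survey. The familiar guarantees for online set cover contain a factor of $\log n$. They say
little when a small collection of sets has to serve a very long stream of requests, since $m$ sets can distinguish
$2^m-1$ elements. This paper asks which competitive ratio is possible in random order as a function of $m$ alone.

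\smallskip
{\bf Previous work:}
We begin with adversarial order. Alon et al.~\cite{AAABN} introduced the problem and gave an
$O(\log m\log n)$-competitive algorithm. Feige and Korman (see~\cite{K}) showed that polynomial-time randomized
algorithms cannot do better unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Levin~\cite{L} recently proved an
unconditional lower bound that matches up to doubly logarithmic factors. For unit costs, Korman~\cite{K} gave a
randomized algorithm with ratio $O(\OPT\cdot\log(m/\OPT))$, which implies a ratio of $\widetilde O(\sqrt m)$.
Doron-Arad and Naor~\cite{DN} showed that every randomized algorithm has ratio $\Omega(\sqrt m)$, regardless of its
running time.

For random order, Gupta, Kehne and Levin~\cite{GKL} gave a polynomial-time $O(\log(mn))$-competitive algorithm.
For $n=2^{\Theta(m)}$ this bound is $O(m)$. Two elements are called \emph{copies} if they belong to the same sets.
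With enough copies an adversary can simulate any order it likes, and Doron-Arad and Naor~\cite{DN} obtain a
random-order lower bound of $\Omega(\sqrt m)$ in this way, using $\exp(O(m^{3/2}))$ elements. For inputs without
copies they prove a lower bound of $\Omega(m^{1/3})$. To our knowledge, no algorithm for these inputs was known to
beat the adversarial bound of $\widetilde O(\sqrt m)$, and no stronger lower bound was known for weighted sets.

\smallskip
{\bf Our contribution:}
We determine the exponent of $m$ for every range of costs. Let $\CR(m,\rho)$ be the optimal randomized competitive
ratio in random order, on inputs without copies, when the costs lie in $[1,\rho]$. For every fixed $\eps>0$ and
$1\le\rho\le m^{1/2-\eps}$ we prove
\[
\Omega_\eps\big((\rho m)^{1/3}\log^{2/3}m\big)\;\le\;\CR(m,\rho)\;\le\;O\big((\rho m)^{1/3}\log m\big).
\]
For unit costs this improves both known bounds and leaves only a factor of $O(\log^{1/3}m)$, which we do not
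remove. For $\rho\ge\sqrt m$ we obtain $m^{1/2-o(1)}\le\CR(m,\rho)\le O(\sqrt{m\log m})$. The algorithm needs no
knowledge of $n$ or of the universe, and it tolerates up to $2^{m^{1/3}}$ copies of each element. The lower bounds
hold even if $n$ and the universe are known.

The algorithm rests on a trade-off in the \emph{frequency} of an element, i.e.\ the number of sets containing it.
There are few elements of low frequency, so a few optimal covers of prefixes suffice to handle them. There can be
many elements of high frequency, but a single random purchase covers almost all of them. The two effects balance at
every frequency. The analysis uses the two-step method that Albers and Janke~\cite{AJ} applied to makespan
minimization: we define \emph{stable} sequences, show that a random permutation is stable with high probability,
and bound the cost on each stable sequence. Our stability condition is an Occam's razor bound~\cite{BEHW}. When
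$\OPT$ is small we use Korman's algorithm~\cite{K}.

The lower bound takes three tools from~\cite{DN}: batches of elements that force the purchase of a candidate
solution, families with large unions, and auxiliary sets that tell apart the members of ever smaller batches. To get
past $m^{1/3}$ we make each forcing element involve only few sets. For this we hide a low-degree polynomial, reveal
its values one after another, and test consistency on lines. Hoppenworth et al.~\cite{HLMT} used a hidden polynomial
in this manner to prove hardness of online directed Steiner network. The new ingredients here are a rank argument,
which makes the resulting ratio linear in the size of the hidden solution, and sparse tags of geometrically
decreasing size, which account for the factor of $\log^{2/3}m$.

\section{Competitiveness and copies in the random-order model}
The sets are indexed by $[m]=\{1,\ldots,m\}$. Their costs are known in advance and, unless stated otherwise, lie in
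$[1,\rho]$. We describe an element $v$ by its \emph{pattern}, the nonempty collection of sets that contain it, and
write $v\subseteq[m]$. Its frequency is $|v|$. A family $H\subseteq[m]$ \emph{covers} $v$ if $H\cap v\neq\emptyset$.
An input is a finite collection of elements. It is \emph{copy-free} if all patterns are different.

A randomized online algorithm is \emph{$\gamma$-competitive in the random-order model} on a class of inputs if, for
every input in the class, its expected cost is at most $\gamma\cdot\OPT$. The expectation is over a uniformly random
arrival order and the algorithm's own coins. Thus $\CR(m,\rho)$ is the infimum of all $\gamma$ that can be achieved
on copy-free inputs, for every choice of $m$ costs in $[1,\rho]$. It is non-decreasing in $\rho$. As in~\cite{DN},
running time and memory are unrestricted.

Once an order is fixed, $\OPT_t$ denotes the cost of a cheapest cover of the first $t$ elements. An online algorithm
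can compute this value. Ties among cheapest covers are broken by a fixed rule. We will use repeatedly that the
cheapest set containing a presented element costs at most $\OPT$.

\section{Description of the algorithm}
Korman's algorithm performs well as long as $\OPT$ is small. When $\OPT$ is large, we can afford to buy a
noticeable fraction of all sets at random. The task is to turn this random purchase into a guarantee for
exponentially many elements.

\subsection{What a random order reveals}
Consider only elements of frequency about $F$. Without copies there are at most $m^{O(F)}$ of them. Suppose that we
buy every set with probability $p$. A fixed element then stays uncovered with probability at most about $\exp(-pF)$.
This is far too large for a union bound.

Now suppose that we also buy a cheapest cover of the first $t$ elements. In a random order this cover misses only
$O(mQ)$ of the first $Qt$ elements, for any $Q$. These few exceptions do not depend on the random purchase. Hence
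the random purchase is likely to cover all of them, even for $Q$ as large as $\exp(pF/2)$. So it is enough to buy a
new cover whenever the number of elements has grown by a factor of $Q$. The number of such covers is
\[
\frac{\ln m^{O(F)}}{\ln Q}=O\Big(\frac{\log m}{p}\Big),
\]
and the frequency has cancelled. It remains to balance this number against the cost $p\rho m$ of the random purchase
and against the ratio of Korman's algorithm.

\subsection{Formal definition}
Let
\[
K=(\rho m)^{1/3},\qquad p=\frac{\ln m}{K},\qquad F_j=2^j\cdot 8K,\qquad Q_j=\lceil\exp(pF_j/2)\rceil
\qquad(j\ge0).
\]
Buying the cheapest set for each uncovered element is $m$-competitive. We may therefore assume that $K\le m$ and
that $m$ exceeds a suitable absolute constant. In particular $p\le1$. The algorithm uses two subroutines, both
essentially known.

The subroutine $\Guess(h)$, for $h\ge1$, is Korman's algorithm adapted to costs. At time $t$ let $\kappa$ be the
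smallest power of two with $\kappa\ge\OPT_t$. Whenever $\kappa$ takes a new value, $\Guess(h)$ starts a new
\emph{run}. It buys all sets of cost less than $\kappa/h$, which we call \emph{cheap}. A \emph{candidate} is a family
of non-cheap sets of total cost at most $\kappa$. The run draws a uniformly random ranking of the candidates.
A candidate is \emph{feasible} if together with the cheap sets it covers all elements seen so far. After each arrival
the highest-ranked feasible candidate is bought. One exists, namely the non-cheap part of a cheapest cover.

The second subroutine is the primal-dual rule of Bar-Yehuda and Even~\cite{BE}. Given an element $v$, it raises a
variable $u_v$ from zero until some set containing $v$ is \emph{tight}, i.e.\ until the variables of its elements
sum to its cost. It buys that set.

An element $v$ is \emph{light} if $|v|\le F_0$. Otherwise it belongs to the \emph{class} $j\ge0$ with
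$F_j<|v|\le2F_j$. Let $n_j$ be the number of elements of class $j$ in the input. A \emph{checkpoint} is a pair
$(j,i)$ with $i\ge0$ and $Q_j^i\le n_j$. Let $H_{j,i}$ be the cheapest cover of the first $Q_j^i$ elements of class
$j$. Elements are counted from the very beginning of the sequence. Algorithm~\ref{alg} defines $\ALG$.

\begin{algorithm}[ht]
\caption{The algorithm $\ALG$, on arrival of the $t$-th element $v$}\label{alg}
\begin{algorithmic}[1]
\If{$\OPT_t\le K$} pass $v$ to $\Guess(2K)$;
\Else
  \State If this line is reached for the first time, buy a family $S$ that contains each set independently with
  probability $p$;
  \If{$v$ is light} pass $v$ to the primal-dual rule;
  \Else
    \State Let $v$ be the $\tau$-th element of its class $j$, and let $Q_j^i\le\tau<Q_j^{i+1}$;
    \State Buy $H_{j,i}$, unless this was done before;
    \If{$v$ is still uncovered} buy the cheapest set containing $v$; \Comment{a \emph{repair}}
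    \EndIf
  \EndIf
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:upper}
$\ALG$ is $O((\rho m)^{1/3}\log m)$-competitive in the random-order model on all inputs in which each pattern occurs
at most $2^{m^{1/3}}$ times. In particular, $\CR(m,\rho)=O((\rho m)^{1/3}\log m)$.
\end{theorem}

\section{Analysis of the algorithm}
\subsection{Bounds that hold for every order}
We first treat the parts of $\ALG$ that do not rely on the arrival order.

\begin{lemma}\label{le:guess}
On every sequence, $\Guess(h)$ has expected cost at most $4(1+h\ln(m+1)+m/h)\cdot\OPT$. This holds for arbitrary
positive costs. If all costs are at least $1$ and $\OPT\le h/2$, the term $m/h$ can be omitted.
\end{lemma}
\begin{proof}
Consider the run with value $\kappa$. The cheap sets cost at most $m\kappa/h$. If all costs are at least $1$ and
$\OPT\le h/2$, then $\kappa<h$ and there are no cheap sets. A candidate has at most $h$ members, so there are at most
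$(m+1)^h$ candidates. The collection of feasible candidates shrinks over time and does not depend on the ranking.
Number the candidates such that the feasible ones always form a prefix. The $i$-th candidate can be bought only if
it ranks highest among the first $i$, which has probability $1/i$. So in expectation at most $1+h\ln(m+1)$ candidates
are bought, each of cost at most $\kappa$. The values of $\kappa$ over all runs sum to less than $4\,\OPT$.
\end{proof}

Setting $h=\sqrt{m/\ln m}$ gives a weighted form of Korman's bound, which we record for later.
\begin{corollary}\label{co:adv}
For arbitrary costs and $m\ge2$ there is an $O(\sqrt{m\log m})$-competitive algorithm, even in adversarial order.
\end{corollary}

For the rest of this section we fix an input as in Theorem~\ref{th:upper}.

\begin{proposition}\label{pr:check}
There are at most $(1+6K)\log_2m$ checkpoints.
\end{proposition}
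\begin{proof}
A nonempty class $j$ has $F_j<m$, so there are at most $\log_2m$ such classes. At most $m^{2F_j}$ patterns have size
at most $2F_j$, and each occurs at most $2^{m^{1/3}}\le m^{F_j}$ times. Hence $n_j\le m^{3F_j}$. A checkpoint $(j,i)$
therefore satisfies
\[
i\le\frac{\ln n_j}{\ln Q_j}\le\frac{3F_j\ln m}{pF_j/2}=6K.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:basic}
On every sequence, the expected cost of $\ALG$ excluding repairs is $O(K\log m)\cdot\OPT$.
\end{lemma}
\begin{proof}
The subroutine $\Guess(2K)$ receives a prefix whose optimum is at most $\min\{K,\OPT\}$. By Lemma~\ref{le:guess} it
pays at most $4(1+2K\ln(m+1))\OPT$ in expectation. The family $S$ is bought only if $\OPT>K$. Its expected cost is at
most $p\rho m=K^2\ln m\le K\ln m\cdot\OPT$.

In the primal-dual rule the variables of the elements of a set never sum to more than its cost. Thus
$\sum_vu_v\le\OPT$. Every bought set is tight and every light element lies in at most $F_0$ sets, so the rule pays at
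most $F_0\sum_vu_v\le8K\cdot\OPT$. Finally, each $H_{j,i}$ costs at most $\OPT$, and Proposition~\ref{pr:check}
bounds their number.
\end{proof}

\subsection{Stable sequences}
For a checkpoint $(j,i)$ let $A_{j,i}$ consist of the first $Q_j^i$ elements of class $j$, and let $B_{j,i}$ consist
of the first $\min\{Q_j^{i+1},n_j\}$ elements of that class.

\begin{definition}
A sequence is \emph{stable} if, for every checkpoint $(j,i)$, every family $H\subseteq[m]$ that covers $A_{j,i}$
leaves fewer than $2mQ_j$ elements of $B_{j,i}$ uncovered.
\end{definition}

\begin{mainlemma}\label{ml:1}
A random permutation of the input is stable with probability at least $1-\exp(-m)$.
\end{mainlemma}
\begin{proof}
Fix a checkpoint and condition on the unordered collection $B=B_{j,i}$. Then $A=A_{j,i}$ is a uniformly random subset
of $B$ of a fixed size $|A|\ge|B|/Q_j$. Suppose that $H$ leaves at least $2mQ_j$ elements of $B$ uncovered. It covers
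$A$ only if $A$ avoids all of them. This has probability at most
\[
(1-|A|/|B|)^{2mQ_j}\le\exp(-2m).
\]
We take a union bound over the $2^m$ families $H$ and over all checkpoints. By Proposition~\ref{pr:check} and
$K\le m$, the failure probability is at most $(1+6m)\log_2m\cdot2^m\exp(-2m)\le\exp(-m)$.
\end{proof}

\subsection{A worst-case analysis on stable sequences}
\begin{mainlemma}\label{ml:2}
On every stable sequence, the expected number of repairs is at most $1$.
\end{mainlemma}
\begin{proof}
Fix the sequence. This determines all families $H_{j,i}$, and only $S$ is still random. An element that causes a
repair under checkpoint $(j,i)$ belongs to $B_{j,i}$ and is covered neither by $H_{j,i}$ nor by $S$. By stability,
$H_{j,i}$ misses fewer than $2mQ_j$ elements of $B_{j,i}$. Each of them is missed by $S$ with probability at most
$(1-p)^{F_j}\le\exp(-pF_j)$. We have $Q_j\le2\exp(pF_j/2)$ and $pF_j\ge8\ln m$. So the expected number of repairs
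under this checkpoint is at most
\[
2mQ_j\exp(-pF_j)\le4m\exp(-pF_j/2)\le4m^{-3}.
\]
Summing over at most $(1+6m)\log_2m$ checkpoints proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Every repair buys a new set of cost at most $\OPT$. In particular no sequence causes more than $m$ repairs. By Main
Lemmas~\ref{ml:1} and~\ref{ml:2}, the expected cost of all repairs is at most $(1+m\exp(-m))\OPT$.
Lemma~\ref{le:basic} bounds the remaining cost.
\end{proof}

\section{Lower bounds}
We now show that Theorem~\ref{th:upper} is nearly optimal, and that the benefit of random order fades as the costs
spread out.

\begin{theorem}\label{th:lower}
For every $\eps\in(0,1/2)$ there is a $c_\eps>0$ such that, for all sufficiently large $m$ and all
$1\le\rho\le m^{1/2-\eps}$,
\[
\CR(m,\rho)\ge c_\eps\,(\rho m)^{1/3}(\ln m)^{2/3}.
\]
This holds even if all costs are $1$ or $\rho$, the universe consists of all nonempty patterns, and the algorithm
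knows the number of elements.
\end{theorem}

\begin{corollary}\label{co:final}
For unit costs, $\Omega(m^{1/3}\log^{2/3}m)\le\CR(m,1)\le O(m^{1/3}\log m)$. Uniformly over all $\rho\ge1$,
\[
\CR(m,\rho)=\min\{(\rho m)^{1/3},\sqrt m\}\cdot m^{\pm o(1)}.
\]
\end{corollary}
\begin{proof}
The upper bounds are Theorem~\ref{th:upper} and Corollary~\ref{co:adv}. For $\rho\le m^{1/2-\eps}$ the lower bound is
Theorem~\ref{th:lower}. For larger $\rho$, monotonicity gives $\CR(m,\rho)\ge c_\eps m^{1/2-\eps/3}$, and $\eps$ is
arbitrary.
\end{proof}

The proof of Theorem~\ref{th:lower} has three parts. We analyze a game in which a player keeps lists of guesses for
the values of a hidden polynomial. We then express the rules of the game as covering constraints. Finally we make a
random permutation present these constraints round by round.

Throughout this section $r=\lceil9/\eps\rceil$ and $\delta=\eps/8$. Constants in asymptotic notation may depend on
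$\eps$ but not on $\rho$. For a large prime $q$, to be chosen later, let
\[
\Delta=\lfloor q/8\rfloor,\qquad g=\lfloor\Delta/r\rfloor+1,\qquad D=2(r+3)q,\qquad T=g^rD,\qquad k=4Dq^r.
\]
Since $q/(8r)<g\le q$, both $T$ and $k$ are $\Theta(q^{r+1})$. There will be $T$ rounds, the optimum will be at most
$k$, and every algorithm will pay $\Omega(kT)$.

\subsection{A game on lists}
The vectors in $\Sigma=\F_q^D$ are called \emph{symbols}. The points of $C=\{0,\ldots,g-1\}^r\subseteq\F_q^r$ are
called \emph{centers}. For each center $a$ draw an independent uniform symbol $z_a$. By interpolation there is a
unique map $P:\F_q^r\to\Sigma$ with $P(a)=z_a$ for all $a\in C$ whose coordinates are polynomials of degree less than
$g$ in each variable. Their total degree is at most $r(g-1)\le\Delta$.

The game has one \emph{phase} per center, in a fixed order. The phase of $a$ consists of the \emph{rounds}
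$(a,1),\ldots,(a,D)$, and round $(a,j)$ reveals the $j$-th coordinate of $z_a$. We also number the rounds
consecutively as $1,\ldots,T$. For a line $\ell$ through $a$ write $\ell^*=\ell\setminus\{a\}$. The
$(q^r-1)/(q-1)$ sets $\ell^*$ partition $\F_q^r\setminus\{a\}$.

A map $f:\ell\to\Sigma$ has \emph{low degree} if each coordinate is a polynomial of degree at most $\Delta$ in the
parameter of the line. It is \emph{admissible} in round $(a,j)$ if in addition $f(a)$ and $z_a$ agree in their first
$j$ coordinates. The restriction of $P$ to $\ell$ is always admissible.

A player maintains a list $L_x\subseteq\Sigma$ for each $x\in\F_q^r$. The lists are initially empty and can only
grow. In round $(a,j)$, after the coordinate is revealed, the player must extend the lists such that every line
$\ell$ through $a$ has a \emph{witness}. This is an admissible map $f$ with $f(x)\in L_x$ for all $x\in\ell^*$. The
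player may use random bits that are independent of the $z_a$.

\begin{mainlemma}\label{ml:3}
For every player, with probability $1-o(1)$ as $q\to\infty$, the final lists satisfy
\[
\sum_{x\in\F_q^r}\min\{|L_x|,T\}\ \ge\ q^rT/8.
\]
\end{mainlemma}

To see that witnesses within one phase use many different symbols, we count the zeros of a determinant with
multiplicity. This is a standard device in coding theory, see e.g.~\cite{GK}.

\begin{lemma}\label{le:rank}
Let $u_1,\ldots,u_w:\ell\to\Sigma$ have low degree, and let $u_1(a),\ldots,u_w(a)$ be linearly independent. Then
\[
\sum_{x\in\ell^*}\operatorname{rank}\{u_1(x),\ldots,u_w(x)\}\ \ge\ (q-1-\Delta)w.
\]
\end{lemma}
\begin{proof}
Choose $w$ coordinates such that the $w\times w$ matrix $M(x)$, whose rows are the $u_i(x)$ restricted to these
coordinates, is invertible at $x=a$. Then $\det M$ is a nonzero polynomial of degree at most $w\Delta$ in the line
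parameter. If $M(x_0)$ has rank $w-h$, then after an invertible constant row transformation $h$ rows vanish at $x_0$.
So $\det M$ has a zero of multiplicity at least $h$ at $x_0$. The rank deficiencies therefore sum to at most
$w\Delta$.
\end{proof}

\begin{proof}[Proof of Main Lemma~\ref{ml:3}]
We fix the player's random bits and select witnesses by a fixed rule. We first identify two likely events.

\emph{Old symbols are of little use.} Consider the phase of $a$, and let $L_x^0$ be the lists at its start. A
low-degree map $f$ on a line $\ell\ni a$ is \emph{old} if at least $\Delta+1$ points $x\in\ell^*$ satisfy both
$|L^0_x|<T$ and $f(x)\in L_x^0$. A low-degree map is determined by $\Delta+1$ of its values. So a line carries at
most $2^qT^{\Delta+1}\le(2T)^q\le q^{(r+2)q}$ old maps, for large $q$. They are determined before the phase starts
and are thus independent of $z_a$. Each of them is admissible in round $(a,D/2)$ with probability
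$q^{-D/2}=q^{-(r+3)q}$. There are at most $q^{2r}$ pairs $(a,\ell)$. Hence, with probability at least $1-q^{2r-q}$,
no witness of a round $(a,j)$ with $j\ge D/2$ is old.

\emph{Most witnesses are refuted in the next round.} Consider a triple $(a,\ell,j)$ with $D/2\le j<D$, and let $f_j$
be the witness for $\ell$ in round $(a,j)$. The triple is \emph{good} if $f_j(a)$ differs from $z_a$ in coordinate
$j+1$. This coordinate is revealed only after $f_j$ is chosen, so the triple is good with probability $1-1/q$. By
Markov's inequality, with probability at least $1-4/q$ at least three quarters of all triples are good.

Assume that both events occur. Let $Z$ be the set of points whose final list has size at least $T$. Fix $a$ and
$\ell$, and let $J$ be the set of all $j$ for which $(a,\ell,j)$ is good. For $j\in J$ let $u_j=f_j-P|_\ell$. The
first nonzero coordinate of $u_j(a)$ is coordinate $j+1$, so these vectors are linearly independent. The rank of a
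collection of vectors is at most the number of distinct vectors in it. Lemma~\ref{le:rank} therefore gives
\[
\sum_{x\in\ell^*}\big|\{f_j(x):j\in J\}\big|\ \ge\ (q-1-\Delta)|J|.
\]
The points of $Z$ contribute at most $|Z\cap\ell^*|\cdot D/2$ to this sum. No $f_j$ is old, so each $f_j$ takes a
value in $L_x^0$ at no more than $\Delta$ points of $\ell^*\setminus Z$. Consequently, during this phase the lists of
the points in $\ell^*\setminus Z$ gain at least
\[
(q-1-2\Delta)|J|-|Z\cap\ell^*|\cdot D/2
\]
symbols in total. We sum this over all lines and all phases. There are $\frac T2\cdot\frac{q^r-1}{q-1}$ triples, and
$q-1-2\Delta\ge\frac23(q-1)$. Thus
\[
\sum_{x\notin Z}|L_x|\ \ge\ \frac23\cdot\frac34\cdot\frac T2\,(q^r-1)-\frac{|Z|\,T}{2}\ \ge\
\frac{q^rT}{8}-\frac{|Z|\,T}{2}.
\]
Each point of $Z$ adds $T$ to the sum in the statement, which completes the proof.
\end{proof}

\subsection{From lists to sets}
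There are too many symbols to introduce a set for each. Instead we represent a symbol by $s$ sets, using a
union-expanding family as in~\cite{DN}. Let $s=4D$ and $b=4qT$.

\begin{lemma}\label{le:code}
There is a map $\phi:\Sigma\to[b]^s$ such that every $L\subseteq\Sigma$ with $|L|\le T$ satisfies
\[
\big|\{(i,\phi(\sigma)_i):\sigma\in L,\ i\in[s]\}\big|\ \ge\ s|L|/2.
\]
\end{lemma}
\begin{proof}
Choose all entries of $\phi$ independently and uniformly. Fix $L$ of size $w\ge1$ and expose its $sw$ entries one at
a time. Each repeats an earlier entry in the same position with conditional probability at most $T/b$. So the
probability of at least $sw/2$ repetitions is at most $2^{sw}(T/b)^{sw/2}=q^{-2Dw}$. There are at most $q^{Dw}$
choices of $L$, and $\sum_{w\ge1}q^{-Dw}<1$.
\end{proof}

The \emph{core sets} are the triples $(x,i,\beta)\in\F_q^r\times[s]\times[b]$. Each has cost $1$, and there are
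$m_0=q^rsb=4qkT$ of them. Symbol $\sigma$ at point $x$ is represented by
\[
W(x,\sigma)=\{(x,i,\phi(\sigma)_i):i\in[s]\}.
\]
For a family $X$ of sets let $L_x(X)=\{\sigma:W(x,\sigma)\subseteq X\}$. By Lemma~\ref{le:code},
\begin{equation}\label{eq:cost}
\text{$X$ contains at least }\ \frac s2\sum_{x}\min\{|L_x(X)|,T\}\ \text{ core sets.}
\end{equation}

Consider a round $t=(a,j)$ and a line $\ell$ through $a$. Let $V_\ell=\ell^*\times[s]\times[b]$. A \emph{test} for
$\ell$ is a subset of $V_\ell$ that intersects $\bigcup_{x\in\ell^*}W(x,f(x))$ for every admissible $f$. For example,
$V_\ell$ is a test. Let $\mathcal T_t$ be the collection of the tests for all lines through $a$. It depends only on
the coordinates revealed in rounds $1,\ldots,t$, and
\[
|\mathcal T_t|\le N:=q^r2^{qsb}.
\]

\begin{lemma}\label{le:test}
The family $W^*=\bigcup_xW(x,P(x))$ has cost $k$ and covers all tests of all rounds. If a family $X$ covers all tests
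of round $t$, then the lists $L_x(X)$ contain a witness for every line of that round.
\end{lemma}
\begin{proof}
The first claim holds because $|W^*|=q^rs=k$ and $P|_\ell$ is admissible. If $\ell$ has no witness, then $X$ contains
none of the unions $\bigcup_{x\in\ell^*}W(x,f(x))$ with $f$ admissible. So $V_\ell\setminus X$ is a test, and $X$
does not cover it.
\end{proof}

\subsection{Presenting the rounds in random order}
We now choose $q$. Since $kT^2=\Theta(q^{3r+3})$, Bertrand's postulate provides a prime $q$ with
\begin{equation}\label{eq:q}
kT^2\le\frac{\delta^2}{32}\,\rho m\ln^2m\qquad\text{and}\qquad T=\Theta\big((\rho m\ln^2m)^{1/3}\big).
\end{equation}
In particular $q\to\infty$ as $m\to\infty$. The $m'=m-m_0$ sets outside the core are \emph{padding sets} of cost
$\rho$. An algorithm that pays less than $kT/16$ owns at most $y:=kT/(16\rho)$ of them. Let
\[
\alpha=\frac{\delta\ln m}{4T},\qquad d_{T+1}=\lceil m^{1-2\delta}\rceil,\qquad
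d_t=\lceil(1+\alpha)d_{t+1}\rceil\quad(1\le t\le T),
\]
and, for $1\le t\le T+1$,
\[
n_t=\lceil m^{\delta d_t/4}\rceil,\qquad \nu_t=\lceil2mN\exp(8d_ty/m)\rceil .
\]
The following estimates are a direct calculation, which is carried out in the appendix.

\begin{lemma}\label{le:par}
For sufficiently large $m$ we have $T\le\sqrt m$, $m'\ge m/2$, $y\le m/8$ and $d_1\le m^{1-\delta}/2$. Moreover,
$n_t\ge m^3\nu_tn_{t+1}$ for $1\le t\le T$.
\end{lemma}

The input is generated as follows. Draw the symbols $z_a$. For each round $t\le T$ create $n_t$ elements
independently. Each is the union of a uniformly random test from $\mathcal T_t$ and a \emph{tag}, which is a
uniformly random family of $d_t$ padding sets. Then put all elements in uniformly random order. Their number
$\sum_tn_t$ is fixed, and $\OPT\le k$ by Lemma~\ref{le:test}.

\begin{lemma}\label{le:order}
With probability $1-o(1)$ all of the following hold.
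\begin{enumerate}
\item[(a)] The input is copy-free.
\item[(b)] For every $t$, the first $\nu_t$ elements of round $t$ precede all elements of later rounds.
\item[(c)] For every $t$, every $v\in\mathcal T_t$ and every family $Y$ of at most $y$ padding sets, one of the first
$\nu_t$ elements of round $t$ has test $v$ and a tag disjoint from $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Tags of different rounds have different sizes. In round $t$ there are
$\binom{m'}{d_t}\ge(m'/d_t)^{d_t}\ge m^{\delta d_t}$ possible tags. Two elements of this round share a tag with
probability at most $n_t^2m^{-\delta d_t}\le4m^{-\delta d_t/2}$. The sum over all $t$ is $o(1)$.

(b) A fixed element of a later round precedes the $\nu_t$-th element of round $t$ with probability $\nu_t/(n_t+1)$.
There are at most $Tn_{t+1}$ such elements. By Lemma~\ref{le:par} the total failure probability is at most
$T^2/m^3$.

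(c) Condition on the symbols $z_a$ and on the positions that the elements of each round occupy. The first $\nu_t$
elements of round $t$ are still independent and distributed as above. Since $d_t\le m'/2$ and $2y/m'\le1/2$, a tag
avoids $Y$ with probability
\[
\prod_{i=0}^{d_t-1}\Big(1-\frac{|Y|}{m'-i}\Big)\ \ge\ \Big(1-\frac{2y}{m'}\Big)^{d_t}\ \ge\ \exp(-8d_ty/m).
\]
So a fixed pair $(v,Y)$ is missed by all $\nu_t$ elements with probability at most
$\exp(-\nu_tN^{-1}\exp(-8d_ty/m))\le\exp(-2m)$. A test consists of core sets and $Y$ of padding sets, so there are at
most $2^m$ pairs per round. The total failure probability is at most $T2^m\exp(-2m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Run any randomized online algorithm on the random sequence, skipping an element if its pattern has appeared before.
Let $X_t$ be the family it owns just before the first element of a round later than $t$ arrives, and let $X_T$ be its
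final family. Then $X_1\subseteq\cdots\subseteq X_T$. We may generate each element from its own random seed and the
coordinates revealed up to its round. Hence $X_t$ is a function of the coordinates revealed in rounds $1,\ldots,t$
and of randomness that is independent of the $z_a$, namely the seeds, the permutation and the algorithm's coins.

This defines a player for the game on lists. In round $t$ the player extends each list to $L_x(X_t)$. If some line
then has no witness, the player \emph{gives up} and sets all lists to $\Sigma$ for the rest of the game. With
probability $1-o(1)$ the conclusions of both Main Lemma~\ref{ml:3} and Lemma~\ref{le:order} hold. We claim that in
this case the algorithm pays at least $kT/16$.

Suppose that it pays less. Then every $X_t$ contains at most $y$ padding sets. By (b), $X_t$ covers the first $\nu_t$
elements of round $t$. By (c), each test of round $t$ appears among these elements with a tag that is disjoint from
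$X_t$. So $X_t$ covers all tests of round $t$. By Lemma~\ref{le:test} the player never gives up, and the final lists
are $L_x(X_T)$. Now Main Lemma~\ref{ml:3} and~\eqref{eq:cost} show that $X_T$ contains at least
$\frac s2\cdot\frac{q^rT}8=kT/16$ core sets, a contradiction.

Thus, with probability at least $1/2$, the input is copy-free and the algorithm pays at least $kT/16$. Given the
input, the arrival order is uniformly random. So there is a fixed copy-free input with $\OPT\le k$ on which the
expected cost in random order is at least $kT/32$. The competitive ratio is at least $T/32$, and~\eqref{eq:q} gives
the theorem.
\end{proof}

\section*{Appendix}
\begin{proof}[Proof of Lemma~\ref{le:par}]
By~\eqref{eq:q} and $1\le\rho\le m^{1/2-\eps}$ we have $T=\Omega(m^{1/3})$ and
$T=O(m^{1/2-\eps/3}\ln^{2/3}m)$. In particular $T\le\sqrt m$ for large $m$. Since $q=O(T^{1/(r+1)})$ and
$r\ge9/\eps$, it follows that $q^3=O(m^{\eps/6})$. Recalling that $2\delta=\eps/4$, we get
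\begin{equation}\label{eq:room}
q^3T^2=O\big(m^{1-\eps/2}\ln^{4/3}m\big)=o\big(m^{1-2\delta}\big).
\end{equation}
Hence $m_0=4qkT=O(qT^2)=o(m)$ and $y\le kT/16=o(m)$. This gives $m'\ge m/2$ and $y\le m/8$.

For large $m$ we have $\alpha\le1$ and $\alpha d_{T+1}\ge1$. Therefore $d_t\le(1+2\alpha)d_{t+1}$ for all $t$, and
\[
d_1\le\exp(2\alpha T)\,d_{T+1}\le m^{\delta/2}\cdot2m^{1-2\delta}\le m^{1-\delta}/2 .
\]

For the last claim let $\lambda=\delta^2\ln^2m/(32T)$. From $d_t\ge(1+\alpha)d_{t+1}$ we obtain
$d_t-d_{t+1}\ge\alpha d_t/2$, and so
\[
\ln\frac{n_t}{n_{t+1}}\ \ge\ \frac{\delta}{4}(d_t-d_{t+1})\ln m-\ln2\ \ge\ \lambda d_t-\ln2 .
\]
On the other hand, \eqref{eq:q} gives $8y/m=kT/(2\rho m)\le\lambda/2$. Thus
\[
\ln(m^3\nu_t)\ \le\ \ln(4m^4N)+\lambda d_t/2 .
\]
It suffices to show that $\lambda d_t/2\ge\ln(8m^4N)$. The left-hand side is $\Omega(m^{1-2\delta}/T)$. The
right-hand side is $O(\ln m+qsb)=O(q^3T)$. By~\eqref{eq:room} the inequality holds for all large $m$.
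\end{proof}

\end{document}
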